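\documentclass[10pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newcommand{\FIN}{\mathrm{FIN}}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\mm}{\mathrm{minmax}}
\DeclareMathOperator{\dom}{dom}

\title{There May Be a Unique Stable Ordered-Union Ultrafilter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove it consistent that, up to isomorphism, there is exactly one stable ordered-union ultrafilter $\U$, and that $\U_{\min}$ and $\U_{\max}$ are the only p-points. In this model, the four Tukey classes that \"Ozalp found below $\U$ are the only nonprincipal classes below any Fubini iterate of p-points and stable ordered-union ultrafilters, and Gowers ultrafilters do not exist. More generally, any family of selective and stable ordered-union ultrafilters in $L$ can be preserved while all p-points and stable ordered-union ultrafilters not Rudin-Keisler below a member of the family are destroyed. Shelah's model with a unique p-point and the theorem of Raghavan and Stepr\=ans correspond to special choices of the family. A key step uses Dol'nikov's theorem on Kneser graphs to analyze the ultrafilters definable from $\U$.
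\end{abstract}

\maketitle

\section{Introduction}

Since the work of Dobrinen and Todorcevic \cite{DT}, one of the main tasks in the Tukey theory of ultrafilters has been to compute \emph{initial Tukey structures}, the collections of Tukey types below a given ultrafilter. This has been done for selective ultrafilters \cite{RT}, for Laflamme's weakly Ramsey ultrafilters \cite{DT1}, and for stable ordered-union ultrafilters \cite{Oz}, among others. Such results are local. Under $\mathrm{CH}$ there are always $2^{\mathfrak c}$ selective ultrafilters outside the structure computed. In this paper we show that, for stable ordered-union ultrafilters, the local picture can account for every p-point and every stable ordered-union ultrafilter in the universe.

We begin with some definitions. All ultrafilters are on countable sets. We write $\V\leq_{RK}\U$ if $\V$ is the image of $\U$ under a function, and $\V\leq_T\U$ if some map $\U\to\V$ carries bases to bases. Let $\FIN$ be the set of nonempty finite subsets of $\omega$. A \emph{stable ordered-union ultrafilter} is an ultrafilter on $\FIN$ that is related to Hindman's theorem as a selective ultrafilter is to Ramsey's theorem (Definition~\ref{sou}). Its images under $s\mapsto\min s$, $s\mapsto \max s$ and $s\mapsto(\min s,\max s)$ are denoted by $\U_{\min}$, $\U_{\max}$ and $\U_{\mm}$. What lies below it is completely known:

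\begin{theorem}\label{below}
Let $\U$ be a stable ordered-union ultrafilter.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item \textnormal{(Blass \cite{Bl})} Every nonprincipal $\V\leq_{RK}\U$ is isomorphic to exactly one of $\U$, $\U_{\mm}$, $\U_{\min}$, $\U_{\max}$. The last two are selective, and the first two are not p-points.
\item \textnormal{(\"Ozalp \cite{Oz})} Every nonprincipal $\V\leq_T\U$ is isomorphic to a countable Fubini iterate of these four ultrafilters. Every such iterate is Tukey equivalent to exactly one of the four.
\end{enumerate}
\end{theorem}

Two consistency results limit what can be built from selective ultrafilters:

\begin{theorem}\label{known}
Each of the following is consistent with $\mathrm{ZFC}$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item \textnormal{(Shelah \cite[XVIII.4]{Sh})} Up to isomorphism, there is exactly one p-point.
\item \textnormal{(Raghavan and Stepr\=ans \cite{RS})} There are at least two nonisomorphic selective ultrafilters, but no stable ordered-union ultrafilter.
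\end{enumerate}
\end{theorem}

It is natural to ask what can be built from a stable ordered-union ultrafilter.

\begin{question}\label{q1}
Does the existence of a stable ordered-union ultrafilter imply the existence of a third p-point, or of a second stable ordered-union ultrafilter?
\end{question}

\begin{question}\label{q2}
Does it imply the existence of the corresponding ultrafilters for Gowers' spaces $\FIN_k$, $k\geq 2$?
\end{question}

\begin{question}\label{q3}
Which ultrafilters are preserved by every proper $\omega^\omega$-bounding forcing that preserves a given stable ordered-union ultrafilter?
\end{question}

We work with the class of \emph{tail-stable} ultrafilters (Definition~\ref{ts}), which contains all p-points and all stable ordered-union ultrafilters. Theorem~\ref{tfae} answers Question~\ref{q3} within this class: the answer is exactly those Tukey reducible to the given ultrafilter. Our main result, Theorem~\ref{main}, says that any family of selective and stable ordered-union ultrafilters in $L$ can be preserved in an extension where every tail-stable ultrafilter is Rudin-Keisler below a member of the family. Families of selective ultrafilters give back both parts of Theorem~\ref{known}. A family consisting of one stable ordered-union ultrafilter gives negative answers to Questions~\ref{q1} and~\ref{q2} (Theorem~\ref{unique} and Corollary~\ref{gowers}). Unger and Yung \cite{UY} showed that Milliken's space does not weakly project onto Gowers' spaces. Corollary~\ref{gowers} shows that no other construction produces a Gowers ultrafilter from a stable ordered-union ultrafilter either.

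The closest earlier work is \cite{Sh} and \cite{RS}, where the ultrafilters being preserved are selective. Our forcing is a relative of Grigorieff's \cite{Gr} and of those Shelah used against p-points, and the proof of Theorem~\ref{kill} adapts his argument. Limit stages are treated along the lines of the preservation theorem for p-points in \cite{BS}, combined with the Galvin-Glazer proof of Hindman's theorem. The main difficulty is at successor stages. The ultrafilter $\U$ is not a p-point, and the coordinates that a condition must leave free may lie inside every block of a set in $\U$. We overcome this by choosing a suitable idempotent ultrafilter in an auxiliary Cohen extension.

Section~\ref{s2} fixes notation and collects the results we quote. Section~\ref{s3} shows that a tail-stable ultrafilter which is definable from $\U$ in a simple way is Rudin-Keisler below $\U$. Section~\ref{s4} introduces the forcing, and Section~\ref{s5} proves that it preserves $\U$, as do its iterations. The main results are in Section~\ref{s6}.

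\section{Notation and Background}\label{s2}

For finite $s,t\subseteq\omega$, we write $s<t$ if every element of $s$ is below every element of $t$. The \emph{span} of $s\in\FIN$ is the interval $[\min s,\max s]$. A \emph{block sequence} is a sequence $Y(0)<Y(1)<\cdots$ in $\FIN$. We let $[Y]$ be the set of finite nonempty unions of its blocks, and $[Y]^{[n]}$ the set of block sequences of length $n$ from $[Y]$. We put $Y/k=(Y(j))_{j\geq k}$, and
\[
m_0=0,\qquad m_k=\max Y(k-1)\quad(k>0),
\]
the sequence $Y$ being clear from the context. A property holds for \emph{$\U$-most} $s$ if it holds on a set in $\U$. The $n$-th Fubini power of $\U$ is $\U^n$.

For $A\subseteq\FIN$ and finite $s\subseteq\omega$, let $A-s=\{t\in\FIN:s<t,\ s\cup t\in A\}$. An ultrafilter on $\FIN$ is \emph{cofinite} if it contains $\{s:\min s>n\}$ for all $n$. The cofinite ultrafilters form a compact right topological semigroup, where $A\in p+q$ if and only if $\{s:A-s\in q\}\in p$. By Ellis' lemma, each nonempty closed subsemigroup contains an idempotent \cite{HS}.

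\begin{definition}\label{sou}
An ultrafilter $\U$ on $\FIN$ is \emph{stable ordered-union} if for all sets $A_c\in\U$ ($c\in\omega$) there is a block sequence $Y$ with $[Y]\in\U$ and $[Y/k]\subseteq A_{m_k}$ for every $k$. We call a block sequence $Y$ with $[Y]\in\U$ a \emph{$\U$-sequence}.
\end{definition}

This property, \emph{selectivity}, is equivalent to Blass' original definition (see \cite[Section 2]{Oz}). It lets us find $\U$-sequences inside any given member of $\U$, with gaps as long as we like.

\begin{fact}[\cite{Bl}]\label{blass}
Let $\U$ be a stable ordered-union ultrafilter.
\begin{enumerate}[label=(\roman*)]
\item $\U$ is cofinite and $\U+\U=\U$.
\item Every $2$-coloring of the block sequences of length $n$ is constant on $[Y]^{[n]}$ for some $\U$-sequence $Y$.
\item For each $f:\FIN\to\omega$ there are $A\in\U$ and a map $c$, which is constant or one of $\min$, $\max$, $\mm$, $\mathrm{id}$, such that $f(s)=f(t)\Leftrightarrow c(s)=c(t)$ for all $s,t\in A$.
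\end{enumerate}
Moreover, under $\mathrm{CH}$, any two nonisomorphic selective ultrafilters are $\U_{\min}$ and $\U_{\max}$ for some stable ordered-union $\U$.
\end{fact}

By (i), the ultrafilters extending $\U$ in any outer model form a closed subsemigroup. We use the Galvin-Glazer argument in the following form.

\begin{lemma}\label{gg}
Let $p$ be idempotent and $A\subseteq\FIN$. Let $T(m)$ be the set of $y$ with $\min y>m$ such that, for all $w\subseteq[0,m]$,
\[
w\cup y\in A\iff A-w\in p\iff A-(w\cup y)\in p.
\]
Then $T(m)\in p$. If $s=Y(k_0)\cup\dots\cup Y(k_n)$, and $Y(k)\in T(m_k)$ for $k=k_0,\dots,k_n$, then $s\in A$ if and only if $A\in p$.
\end{lemma}

\begin{proof}
For a fixed $w$, the first equivalence holds for $p$-most $y$ by definition, and the second by idempotence. For the last statement, add the blocks of $s$ one at a time.
\end{proof}

Here is the class of ultrafilters that we shall destroy.

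\begin{definition}\label{ts}
A cofinite ultrafilter $\W$ on $\FIN$ is \emph{tail-stable} if for all sets $A_c\in\W$ ($c\in\omega$) there are $A\in\W$ and an infinite $C\subseteq\omega$ such that
\[
y\setminus[0,c]\in A_c\cup\{\varnothing\}\qquad\text{for all $y\in A$ and $c\in C$.}
\]
We say that $(A,C)$ \emph{diagonalizes} $(A_c)$. This remains true when $A$ and $C$ are shrunk.
\end{definition}

\begin{lemma}\label{examples}
Stable ordered-union ultrafilters are tail-stable. So are p-points, regarded as ultrafilters on the singletons.
\end{lemma}

\begin{proof}
In the first case take $A=[Y]$ and $C=\{m_k:k>0\}$, with $Y$ as in Definition~\ref{sou}. In the second, let $B\in\W$ be almost contained in each $A_c$. Choose $n_0<n_1<\cdots$ with $B\setminus[0,n_{j+1}]\subseteq A_{n_j}$. For one of the two parities, the union of the intervals $(n_j,n_{j+1}]$ with $j$ of that parity is not in $\W$. Remove it from $B$ to get $A$, and let $C$ consist of the corresponding $n_j$.
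\end{proof}

Two ultrafilters on $\omega$ are \emph{nearly coherent} if, for some partition of $\omega$ into finite intervals, they induce the same ultrafilter on the set of intervals. This is an equivalence relation, and an ultrafilter is nearly coherent with each of its finite-to-one images \cite{NCF}. Nonisomorphic selective ultrafilters are not nearly coherent.

A family of sets is \emph{intersecting} if any two of its members, equal or not, intersect. The next result is Dol'nikov's lower bound for the chromatic number of a Kneser graph.

\begin{theorem}[\cite{Do}; see {\cite[Theorem 3.4.1]{Ma}}]\label{dol}
Given $r$ intersecting families of subsets of a finite set $E$, there is a partition $E=J\cup X_1\cup X_2$ with $|J|\leq r$ such that neither $X_1$ nor $X_2$ contains a member of any of the families.
\end{theorem}

A forcing \emph{preserves} an ultrafilter if the latter generates an ultrafilter in the extension, which we denote by the same letter. We abbreviate ``$\omega^\omega$-bounding'' to \emph{bounding}.

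\begin{lemma}\label{cover}
Let $(\mathcal F_n)$ be a sequence of filters. In a proper bounding extension, suppose that each $A_n$ contains a member of $\mathcal F_n$. Then there is a ground model sequence $(B_n)$ with $B_n\in\mathcal F_n$ and $B_n\subseteq A_n$.
\end{lemma}

\begin{proof}
Pick members of the $\mathcal F_n$ inside the $A_n$. By properness they all lie in one countable set of the ground model. By bounding, the ground model has a sequence of finite sets of candidates for them. Intersect the $n$-th candidates that belong to $\mathcal F_n$.
\end{proof}

Consequently, if a proper bounding forcing preserves a selective, stable ordered-union or tail-stable ultrafilter, then the ultrafilter keeps that property. Such a forcing also preserves every Fubini limit of ultrafilters that it preserves, taken along an ultrafilter that it preserves.

\begin{fact}[\cite{Sh,Ab,BS}]\label{iter}
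Let $\PP_\gamma$ be a countable support iteration of proper bounding forcings.
\begin{enumerate}[label=(\roman*)]
\item $\PP_\gamma$ is proper and bounding, and no reals are added at limit stages of uncountable cofinality.
\item Let $N$ be a countable elementary submodel of a large $H(\chi)$ containing $\PP_\gamma$ and $\alpha<\beta\leq\gamma$. Suppose that $q$ is $(N,\PP_\alpha)$-generic and forces that $\dot a\in N\cap\PP_\beta$ and $\dot a{\restriction}\alpha\in\dot G_\alpha$. Then some $(N,\PP_\beta)$-generic $q'$ with $q'{\restriction}\alpha=q$ forces $\dot a\in\dot G_\beta$.
\item If $\gamma$ is a limit ordinal and each $\PP_\alpha$, $\alpha<\gamma$, preserves a given p-point, then so does $\PP_\gamma$.
\item If $\mathrm{CH}$ holds, $\gamma=\omega_2$, and the iterands have size at most $\aleph_1$, then $\PP_\gamma$ is $\aleph_2$-c.c.\ and $\mathrm{CH}$ holds at all stages $\alpha<\omega_2$.
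\end{enumerate}
\end{fact}

\section{Ultrafilters Definable from $\U$}\label{s3}

In this section $\U$ is a fixed stable ordered-union ultrafilter.

\begin{definition}
An ultrafilter $\V$ on a countable set $I$ is \emph{$\U$-definable} if there are upward closed families $\mathcal D_s\subseteq\mathcal P(I)$, $s\in\FIN$, such that every member of $\mathcal D_s$ has a finite subset in $\mathcal D_s$, and
\[
X\in\V\iff X\in\mathcal D_s\text{ for $\U$-most }s.
\]
\end{definition}

Images of $\U$ correspond to the case where every $\mathcal D_s$ is a principal ultrafilter. In general $\mathcal D_s$ may resemble a majority vote among many points.

\begin{theorem}\label{definable}
If $\V$ is nonprincipal and $\U$-definable, then there are nonprincipal images $\V_i$ of $\U$, $i\in\omega$, such that $\V\subseteq\bigcup_i\V_i$.
\end{theorem}

We assume $I=\omega$, and fix the families $\mathcal D_s$. We define an interval partition $\Pi$ and finite sets $E(s)$ by cases.
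\begin{enumerate}[label=(\alph*)]
\item If $\V$ is nearly coherent with $\U_{\min}$, then $\Pi$ witnesses this, and $E(s)$ is the interval of $\Pi$ containing $\min s$.
\item If $\V$ is nearly coherent with $\U_{\max}$, then $\Pi$ witnesses this, and $E(s)$ is the interval of $\Pi$ containing $\max s$.
\item Otherwise, $\Pi$ consists of singletons and $E(s)=\varnothing$.
\end{enumerate}
For a block sequence $\vec y=(y_1,\dots,y_7)$, put $s(\vec y)=y_2\cup y_4\cup y_6$ and
\begin{align*}
R(\vec y)&=[\min y_1,\max y_1]\cup[\min y_3,\max y_5]\cup[\min y_7,\max y_7],\\
\A(\vec y)&=\{X\subseteq E(s(\vec y)):X\cup R(\vec y)\in\mathcal D_{s(\vec y)}\}.
\end{align*}
The first step is to show that only the part of $X$ inside $E(s)$ matters.

\begin{lemma}\label{local}
$X\in\V$ if and only if $X\cap E(s(\vec y))\in\A(\vec y)$ for $\U^7$-most $\vec y$.
\end{lemma}

\begin{proof}
Fix $X$. Choose a $\U$-sequence $Y$ such that the statement
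\begin{equation}\label{star}
X\cap E(s(\vec y))\in\A(\vec y)
\end{equation}
has the same truth value for all $\vec y\in[Y]^{[7]}$, and no interval of $\Pi$ meets the spans of two blocks of $Y$. Choose a $\U$-sequence $Z$ in $[Y]$ that leaves at least two blocks of $Y$ before $Z(0)$ and between any two of its blocks. Let $Z^-(k)$ be the last block of $Y$ before $Z(k)$, and $Z^+(k)$ the first after it. Partition $\omega$ into intervals $J_k$, each a union of intervals of $\Pi$, with $Z^-(k)\cup Z(k)\cup Z^+(k)\subseteq J_k$. Let $\mathcal J$ be the image of $\V$ under the map sending $J_k$ to $k$.

For $\U$-most $s$, the set $s$ is a union of at least three blocks of $Z$. Let $a=a(s)$, $b=b(s)$ and $e=e(s)$ be the indices of the first, second and last of them. Then $a(\U)$ is a finite-to-one image of $\U_{\min}$, and $e(\U)$ is a finite-to-one image of $\U_{\max}$. Take a $\U$-sequence each of whose blocks consists of at least two blocks of $Z$. On its unions, $b=\pi\circ a$ for an injection $\pi$ with $\pi(k)>k$. Hence $b(\U)$ is a finite-to-one image of $\U_{\min}$. It differs from $a(\U)$, because a map without fixed points fixes no ultrafilter.

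In case (a) we have $\mathcal J=a(\U)$, and in case (b) we have $\mathcal J=e(\U)$. In both cases $\mathcal J$ differs from the other two of $a(\U),b(\U),e(\U)$. In case (c) it differs from all three. Choose $K\in\mathcal J$ outside those that differ from $\mathcal J$. Put $B=\bigcup_{k\in K}E(Z(k))$ in cases (a) and (b), and $B=\bigcup_{k\in K}J_k$ in case (c). Then $B\in\V$, and
\begin{equation}\label{B}
B\cap(J_a\cup J_b\cup J_e)\subseteq E(s)\qquad\text{for $\U$-most }s.
\end{equation}

Suppose that \eqref{star} holds on $[Y]^{[7]}$. For $\U$-most $s$ we may apply it to
\[
\vec y=\bigl(Z^-(a),\ Z(a),\ Z^-(b),\ Z(b),\ Z^+(b),\ s\setminus(Z(a)\cup Z(b)),\ Z^+(e)\bigr).
\]
Here $s(\vec y)=s$, and $R(\vec y)$ is a subset of $J_a\cup J_b\cup J_e$ disjoint from $E(s)$. By \eqref{B} it is disjoint from $B$. So $X\cup(\omega\setminus B)\in\mathcal D_s$ for $\U$-most $s$, and therefore $X\in\V$.

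Conversely, suppose $X\in\V$. For $\U$-most $s$, some finite $G\subseteq X\cap B$ lying above $\min Y(0)$ belongs to $\mathcal D_s$. Fix such an $s$ that also satisfies \eqref{B}, and for a large $n$ let
\begin{multline*}
\vec y=\bigl(Y(0)\cup Z^-(a),\ Z(a),\ Z^+(a),\ s\setminus(Z(a)\cup Z(e)),\\ Z^-(e),\ Z(e),\ Z^+(e)\cup Y(n)\bigr).
\end{multline*}
Again $s(\vec y)=s$. We have $G\setminus R(\vec y)\subseteq J_a\cup J_e$, so $G\setminus R(\vec y)\subseteq X\cap E(s)$ by \eqref{B}. Thus \eqref{star} holds for this $\vec y$, and hence on all of $[Y]^{[7]}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{definable}]
In case (c), the condition in Lemma~\ref{local} does not depend on $X$, so this case does not occur. Let $j=2$ in case (a) and $j=6$ in case (b), so that $E(s(\vec y))=E(y_j)$. Once $y_1,\dots,y_j$ are fixed, $\A(\vec y)$ has finitely many possible values. Let $\A(y_1,\dots,y_j)$ be the value taken for $\U^{7-j}$-most choices of the remaining blocks. Then
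\begin{equation}\label{loc}
X\in\V\iff X\cap E(y_j)\in\A(y_1,\dots,y_j)\text{ for $\U^j$-most }(y_1,\dots,y_j).
\end{equation}
Delete from $\A(y_1,\dots,y_j)$ each set whose complement in $E(y_j)$ also belongs to it. Since $\V$ is an ultrafilter, \eqref{loc} remains true. The families are still upward closed, and they are now intersecting.

In case (a), for fixed $y_1$, the map $y_2\mapsto\A(y_1,y_2)$ takes finitely many values for each value of $\min y_2$. By Fact~\ref{blass}(iii), it is a function of $\min y_2$ on a set in $\U$. We may therefore assume that $\A(y_1,y_2)$ depends only on $y_1$ and $\min y_2$.

For $l\in\omega$ and $y$ with $\min y>l$, consider the following families on $E(y)$. In case (a), take all $\A(y_1,y)$ with $y_1\subseteq[0,l]$. In case (b), take all $\A(y_1,\dots,y_5,w\cup y)$ with $y_1,\dots,y_5,w\subseteq[0,l]$, allowing $w=\varnothing$. Their number is bounded by some $r(l)$ independent of $y$. Theorem~\ref{dol} gives a partition
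\[
E(y)=J^l(y)\cup X^l_1(y)\cup X^l_2(y),\qquad|J^l(y)|\leq r(l),
\]
where neither $X^l_i(y)$ belongs to any of these families. Choose functions $f_{l,i}$, $i<r(l)$, with $J^l(y)\subseteq\{f_{l,i}(y):i<r(l)\}\subseteq E(y)$. The ultrafilters $f_{l,i}(\U)$ are nonprincipal. We claim that they cover $\V$.

Suppose that $B\in\V$ belongs to none of them. Then for each $l$, we have $B\cap J^l(y)=\varnothing$ for $\U$-most $y$. By selectivity there is a $\U$-sequence $Z$ such that the sets $E(Z(k))$ are pairwise disjoint and $B\cap J^{m_k}(Z(k))=\varnothing$ for all $k$. Put $X_i=\bigcup_kX^{m_k}_i(Z(k))$ for $i=1,2$. If $(y_1,\dots,y_j)\in[Z]^{[j]}$, then $E(y_j)=E(Z(k))$ for some $k$, and $\A(y_1,\dots,y_j)$ is one of the families considered for $l=m_k$ and $y=Z(k)$. So by \eqref{loc}, neither $X_1$ nor $X_2$ is in $\V$. But $X_1\cup X_2$ contains $B\cap\bigcup_kE(Z(k))$, which is in $\V$ by the choice of $\Pi$. This is a contradiction.
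\end{proof}

\begin{corollary}\label{defrk}
If $\W$ is tail-stable and $\U$-definable, then $\W\leq_{RK}\U$.
\end{corollary}

\begin{proof}
Let the ultrafilters $\V_i$ on $\FIN$ be given by Theorem~\ref{definable}. As $\V_i$ is nonprincipal, $y\setminus[0,c]$ is nonempty for $\V_i$-most $y$. Let $\V_{i,c}$ be the image of $\V_i$ under $y\mapsto y\setminus[0,c]$. It suffices to show that some $\V_{i,c}$ equals $\W$. If not, choose $A_c\in\W$ with $A_c\notin\V_{i,c}$ for all $i\leq c$, and let $(A,C)$ diagonalize $(A_c)$. There is an $i$ with $A\in\V_i$. For $c\in C$ with $c\geq i$ we get $A_c\in\V_{i,c}$, a contradiction.
\end{proof}

\section{The Forcing $\Q(\W)$}\label{s4}

Fix a tail-stable ultrafilter $\W$. In this section and the next, elements of $\FIN$ also serve as coordinates. Define
\[
\mathcal F=\{D\subseteq\FIN:D-s\in\W\text{ for every finite }s\subseteq\omega\}.
\]
This is a filter contained in $\W$, and it contains all cofinite subsets of $\FIN$. For $A\subseteq\FIN$ and $l\in\omega$, let
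\[
A^l=\{s\cup y:s\subseteq[0,l],\ y\in A,\ \min y>l\}.
\]
For all $D\in\mathcal F$ and $l$, there is $A\in\W$ with $A^l\subseteq D$.

\begin{lemma}\label{rounds}
Let $(A,C)$ diagonalize $(A_c)$, and let $c_0<c_1<\cdots$ be elements of $C$. Put $E_k=\{v\in(A_{c_k})^{c_k}:\max v\leq c_{k+1}\}$. Then $\bigcup_kE_k\in\mathcal F$.
\end{lemma}

\begin{proof}
Let $s\subseteq[0,c_j]$, and let $y\in A$ satisfy $\min y>c_j$. Take $k\geq j$ with $c_k<\max y\leq c_{k+1}$. Then $y\setminus[0,c_k]\in A_{c_k}$, so $s\cup y\in E_k$.
\end{proof}

\begin{definition}
Let $\Omega=(2^\omega)^{\FIN}$, with a fixed compatible metric. A \emph{profile} is a function $\kappa:\FIN\to\omega$ such that $\{v:\kappa(v)\geq n\}\in\mathcal F$ for all $n$. Put
\[
Z_\kappa=\prod_{v\in\FIN}2^{\kappa(v)},\qquad Z_{\kappa,c}=\prod_{\max v\leq c}2^{\kappa(v)}.
\]
A \emph{section} with profile $\kappa$ is a continuous $\varphi:Z_\kappa\to\Omega$ such that $z(v)$ is an initial segment of $\varphi(z)(v)$ for all $z$ and $v$. The forcing $\Q(\W)$ consists of the ranges of sections, ordered by inclusion.
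\end{definition}

A \emph{pattern} for $\kappa$ is a finite partial function $\rho$ on $\FIN$ with $\rho(v)\in2^{\kappa(v)}$. For any pattern $\rho$, the set $\varphi[\rho]=\{\varphi(z):z\supseteq\rho\}$ is a condition. So conditions of small diameter are dense, and the generic filter determines a point $\dot x\in\Omega$. The range of $\varphi$ forces $\dot x=\varphi(\dot z)$, where $\dot z(v)=\dot x(v){\restriction}\kappa(v)$.

\begin{lemma}\label{fusion}
Let $K$ be a condition and let $\mathcal O_n$, $n\in\omega$, be dense open sets. There are a section $\varphi:Z_\kappa\to K$ and $c_0<c_1<\cdots$ such that $\varphi[\sigma]\in\mathcal O_n$ for all $n$ and all $\sigma\in Z_{\kappa,c_n}$.
\end{lemma}

\begin{proof}
Consider finite sequences $\tau=(\rho_0,\dots,\rho_{n-1})$, where $\rho_k$ maps a finite subset of $\FIN$ into $2^k$. For some of them we define a condition $K_\tau\in\mathcal O_{|\tau|}$ and choose a profile $\kappa_\tau$ of a section onto it. Let $K_\varnothing\subseteq K$ be in $\mathcal O_0$. Suppose $K_\tau$ is defined, $|\tau|=n$, and $\rho$ takes values in $2^n$. If $\kappa_\tau\geq n$ on $\dom\rho$, choose $K_{\tau^\frown\rho}\subseteq K_\tau$ in $\mathcal O_{n+1}$, of diameter at most $2^{-n}$, all of whose points $x$ satisfy $x(v){\restriction}n=\rho(v)$ on $\dom\rho$.

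For each $c$, only finitely many $\tau$ have length at most $c$ and use only coordinates $v\subseteq[0,c]$. Choose $A_c\in\W$ such that $\kappa_\tau\geq c$ on $(A_c)^c$ for all such $\tau$ for which $K_\tau$ is defined. Diagonalize $(A_c)$, and take $c_k$ and $E_k$ as in Lemma~\ref{rounds}. Let $\kappa$ equal $k$ on $E_k$ and $0$ elsewhere. Since the $E_k$ are finite, $\kappa$ is a profile. Since $c_n\geq n$, induction shows that $K_{(z\restriction E_0,\dots,z\restriction E_{n-1})}$ is defined for all $z\in Z_\kappa$ and all $n$. Let $\varphi(z)$ be the unique point in the intersection of these sets.
\end{proof}

The finitely many conditions $\varphi[\sigma]$, $\sigma\in Z_{\kappa,c_n}$, are predense below the range of $\varphi$. If $K$ and the $\mathcal O_n$ belong to a countable elementary submodel, then each $K_\tau$ can be chosen in it. Hence we have:

\begin{corollary}\label{reading}
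$\Q(\W)$ is proper and bounding. If $\dot A$ is a name for a subset of $\FIN$, then below any condition there is a section $\varphi$ whose range forces $\dot A=A(\dot z)$, for some continuous $A:Z_\kappa\to\mathcal P(\FIN)$.
\end{corollary}

\begin{theorem}\label{kill}
Let $\dot{\mathbb R}$ be a $\Q(\W)$-name for a proper bounding forcing. Then $\Q(\W)*\dot{\mathbb R}$ forces that no tail-stable ultrafilter extends $\W$.
\end{theorem}

\begin{proof}
For $n<N$, say that $\varepsilon\in2^\omega$ \emph{matches} $(n,N)$ if $\varepsilon$ is $0$ on $[n,N)$ and $\varepsilon(N)=1$. For given $\varepsilon$ and $n$, this happens for at most one $N$.

Work in the extension, and suppose that $\W'\supseteq\W$ is tail-stable. For finite $s\subseteq\omega$, let $\varepsilon_s\in2^\omega$ be the $\W'$-limit of $t\mapsto x(s\cup t)$. By bounding, there is a ground model function $N(s,n)>n$ such that $\varepsilon_s$ does not match $(n,N(s,n))$, for all $s$ and $n$. Let $(A,C)$ diagonalize the sets
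\[
A_c=\{t:\min t>c,\ x(s\cup t){\restriction}c=\varepsilon_s{\restriction}c\text{ for all }s\subseteq[0,c]\}\in\W'.
\]
There is also a ground model function $f$ such that, for all $s$ and $n$, some $c\in C$ satisfies $s\subseteq[0,c]$ and $N(s,n)<c\leq f(s,n)$. If $s\cup t\in A$, where $t\in\FIN$ and $\min t>f(s,n)$, then $t\in A_c$ for this $c$. Therefore
\begin{equation}\label{nomatch}
s\cup t\in A\text{ and }\min t>f(s,n)\ \Longrightarrow\ x(s\cup t)\text{ does not match }(n,N(s,n)).
\end{equation}

Return to the ground model. Take $(K,\dot r)$ forcing $\dot A\in\dot\W'$, $\W\subseteq\dot\W'$ and \eqref{nomatch}, for specific functions $N$ and $f$. Let $K$ be the range of a section $\varphi$ with profile $\kappa$. Call $n$ \emph{admissible for} $v$ if $v=s\cup t$ for some $s$ and some $t\in\FIN$ with $s<t$, $\min t>f(s,n)$ and $N(s,n)<\kappa(v)$. For each $n$, the set of $v$ for which $n$ is admissible belongs to $\mathcal F$. Let $D$ be the set of $v$ having an admissible $n$. For $v\in D$, let $\kappa'(v)$ be the largest such $n$, and let $s_v$ witness this. Put $\kappa'=0$ off $D$. Then $\kappa'$ is a profile.

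Define a continuous $\psi:Z_{\kappa'}\to Z_\kappa$ by appending fixed bits to each $z(v)$. For $v\in D$, choose these bits so as to match $(\kappa'(v),N(s_v,\kappa'(v)))$. The range $K'$ of $\varphi\circ\psi$ is a condition below $K$. By \eqref{nomatch}, $(K',\dot r)$ forces $\dot A\cap D=\varnothing$. This is impossible, since $D\in\mathcal F\subseteq\W$.
\end{proof}

\section{Preservation of $\U$}\label{s5}

Again $\U$ is a fixed stable ordered-union ultrafilter.

\begin{theorem}\label{preserve}
If $\W$ is tail-stable and $\W\not\leq_{RK}\U$, then $\Q(\W)$ preserves $\U$.
\end{theorem}

\begin{proof}
Let $\dot A$ be a name for a subset of $\FIN$. By Corollary~\ref{reading}, we may work below the range of a section $\varphi$ with profile $\kappa$, where $\dot A$ is read by a continuous $A:Z_\kappa\to\mathcal P(\FIN)$. We shall find a $\U$-sequence $Y$ and a smaller condition on which $[Y]$ is always contained in or disjoint from $A(z)$.

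The patterns for $\kappa$, ordered by reverse inclusion, form Cohen forcing for $Z_\kappa$. Until the last line of the proof, ``forces'' refers to this poset, and $z$ denotes its generic point.

Let $b$ be a ground model function assigning a set of patterns $b(g)$ to each $g\in\FIN$. Call $b$ an \emph{$l$-trap} if for every $B\in\W$ and $\U$-most $g$, some member of $b(g)$ has domain contained in $B^l$. An $l$-trap is also an $l'$-trap for all $l'>l$. A \emph{trap} is an $l$-trap for some $l$. In the Cohen extension, put
\[
H_b=\{g:z\supseteq\rho\text{ for some }\rho\in b(g)\},
\]
and let $\mathcal X$ be the closed set of ultrafilters that extend $\U$ and contain $H_b$ for every trap $b$.

\begin{claim}
$\mathcal X\neq\varnothing$.
\end{claim}

\begin{proof}
Let $b$ be an $l$-trap and $B\in\W$. We first show that there is $X\subseteq B$ with $X\notin\W$ such that, for $\U$-most $g$, some member of $b(g)$ has domain in $X^l$. If not, the families
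\[
\mathcal D_g=\{X\subseteq\FIN:\dom\rho\subseteq(X\cap B)^l\text{ for some }\rho\in b(g)\}
\]
show that $\W$ is $\U$-definable. This contradicts Corollary~\ref{defrk}.

Now let $S\in\U$, let $b_1,\dots,b_n$ be $l$-traps, and let $\sigma$ be a pattern. Applying the previous paragraph $n$ times, we find pairwise disjoint such sets $X_1,\dots,X_n$ for $b_1,\dots,b_n$, with each $(X_i)^l$ disjoint from $\dom\sigma$. The sets $(X_i)^l$ are pairwise disjoint too. Hence there are $g\in S$ and $\rho_i\in b_i(g)$ such that $\sigma\cup\rho_1\cup\dots\cup\rho_n$ is a pattern. It forces $g\in S\cap\bigcap_iH_{b_i}$. By genericity, $\U$ and the sets $H_b$ together have the finite intersection property.
\end{proof}

\begin{claim}
$\mathcal X$ is a subsemigroup.
\end{claim}

\begin{proof}
Let $b$ be an $l$-trap. For $w\in\FIN$ and a pattern $\rho$, define
\[
b_{w,\rho}(g)=\{\rho':\rho\cup\rho'\in b(w\cup g)\}
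\]
for $g>w$, and $b_{w,\rho}(g)=\varnothing$ otherwise. Let $b'(w)=\{\rho:b_{w,\rho}\text{ is a trap}\}$. If $z\supseteq\rho\in b'(w)$, then $H_b-w\supseteq H_{b_{w,\rho}}$. So $H_b-w\in q$ for all $w\in H_{b'}$ and $q\in\mathcal X$. It thus suffices to show that $b'$ is a trap, for then $H_b\in p+q$ whenever $p,q\in\mathcal X$.

Suppose not. Then there is $B\in\W$ such that, for $\U$-most $w$, no member of $b'(w)$ has domain in $B^l$. For each $c$, choose $A_c\in\W$ with the following property. Whenever $w\subseteq[0,c]$, and $\rho\notin b'(w)$ uses only coordinates $v\subseteq[0,c]$, then for $\U$-most $g$ no member of $b_{w,\rho}(g)$ has domain in $(A_c)^c$. There are finitely many such pairs $(w,\rho)$, and none of the $b_{w,\rho}$ is a $c$-trap, so this is possible. Let $(B_*,C)$ diagonalize $(A_c)$, with $B_*\subseteq B$.

Since $b$ is an $l$-trap and $\U=\U+\U$, there is a $w$ such that no member of $b'(w)$ has domain in $B^l$, while for $\U$-most $g$ some $\rho_g\in b(w\cup g)$ has domain in $(B_*)^l$. Fix $c\in C$ above $l$ and $\max w$. The restriction of $\rho_g$ to the coordinates $v\subseteq[0,c]$ is the same pattern $\rho$ for $\U$-most $g$, and $\rho\notin b'(w)$. The rest of $\rho_g$ belongs to $b_{w,\rho}(g)$, and its domain lies in $(A_c)^c$ because $c\in C$. This contradicts the choice of $A_c$.
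\end{proof}

Let $\dot p$ name an idempotent in $\mathcal X$. Let $\dot T(m)$ name the set of Lemma~\ref{gg} for $\dot p$ and $A(z)$. The next claim says that membership in $\dot T(m)$ can be forced even if we have no control over a $\W$-large set of coordinates.

\begin{claim}\label{robust}
For every pattern $\sigma$ and all $m,l\in\omega$, there are $B\in\W$ and $S\in\U$ with the following property. If $g\in S$, and $\rho$ is a pattern with domain in $B^l\setminus\dom\sigma$, then some extension of $\sigma\cup\rho$ forces $g\in\dot T(m)$.
\end{claim}

\begin{proof}
Let $b(g)$ be the set of patterns $\rho$ with domain disjoint from $\dom\sigma$ such that $\sigma\cup\rho$ forces $g\notin\dot T(m)$. Then $\sigma$ forces $H_b\cap\dot T(m)=\varnothing$. As $\dot T(m)\in\dot p\in\mathcal X$, the function $b$ is not an $l$-trap. This is the assertion.
\end{proof}

Choose $h(c)\geq c$ such that, for all $\sigma\in Z_{\kappa,c}$, $g\subseteq[0,c]$ and $m\leq c$, if some extension of $\sigma$ forces $g\in\dot T(m)$, then some extension in $Z_{\kappa,h(c)}$ does. Intersecting finitely many instances of Claim~\ref{robust}, choose $A_c\in\W$ and $S_c\in\U$ that work for $l=c$, all $m\leq c$ and all $\sigma\in Z_{\kappa,h(c)}$. We also require $\min y>h(c)$ for $y\in A_c\cup S_c$. Diagonalize $(A_c)$, and thin out the resulting set $C$ so that $h(c)<c'$ whenever $c<c'$ are in $C$.

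By selectivity there is a $\U$-sequence $Y$ such that $Y(k)\in S_{c_k}$ for all $k$, where $c_k$ is the least element of $C$ with $c_k\geq m_k$. Then $c_k<\min Y(k)\leq\max Y(k)\leq c_{k+1}$. Let $E_k$ be as in Lemma~\ref{rounds}. Let $\kappa'$ agree with $\kappa$ on $\bigcup_kE_k$ and vanish elsewhere. This is a profile.

For each pattern $\theta$ with domain $E_0\cup\dots\cup E_{k-1}$, we define $\sigma_\theta\in Z_{\kappa,h(c_k)}$ extending $\theta$ and forcing $Y(j)\in\dot T(m_j)$ for all $j<k$. At stage $0$ take any element of $Z_{\kappa,h(c_0)}$. Given $\sigma_\theta$ at stage $k$ and a pattern $\rho$ on $E_k$, the choice of $A_{c_k}$ and $S_{c_k}$ gives an extension of $\sigma_\theta\cup\rho$ forcing $Y(k)\in\dot T(m_k)$. So some member of $Z_{\kappa,c_{k+1}}$ extending $\sigma_\theta\cup\rho$ has such an extension. By the choice of $h$, it has one in $Z_{\kappa,h(c_{k+1})}$. Let this be $\sigma_{\theta\cup\rho}$.

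Taking unions along branches defines a continuous $\psi:Z_{\kappa'}\to Z_\kappa$, and $\varphi\circ\psi$ is a section. Let $s,t\in[Y]$. By Lemma~\ref{gg}, every $\sigma_\theta$ of a sufficiently late stage forces $s\in A(z)\Leftrightarrow t\in A(z)$. Since $A$ is continuous, this equivalence holds at every point extending $\sigma_\theta$, and hence throughout the range of $\psi$. Thus, in $\Q(\W)$, the range of $\varphi\circ\psi$ forces that $[Y]$ is contained in or disjoint from $\dot A$.
\end{proof}

This gives the answer to Question~\ref{q3} for tail-stable ultrafilters.

\begin{theorem}\label{tfae}
For a tail-stable ultrafilter $\W$, the following are equivalent:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\W\leq_{RK}\U$.
\item $\W\leq_T\U$.
\item Every proper bounding forcing that preserves $\U$ preserves $\W$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). A forcing that preserves $\U$ preserves its images. So (ii) implies (iii) by Theorem~\ref{below}(ii) and the remarks after Lemma~\ref{cover}. If (i) fails, then $\Q(\W)$ preserves $\U$. It does not preserve $\W$, since $\W$ would then remain tail-stable, contrary to Theorem~\ref{kill}.
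\end{proof}

\begin{corollary}\label{selective}
Assume $\mathrm{CH}$. If $\V$ is selective, $\W$ is tail-stable and $\W\not\leq_{RK}\V$, then $\Q(\W)$ preserves $\V$.
\end{corollary}

\begin{proof}
There are $2^{\mathfrak c}$ selective ultrafilters. Choose one, $\V'$, that is neither isomorphic to $\V$ nor Rudin-Keisler below $\W$. By Fact~\ref{blass}, there is a stable ordered-union $\U'$ with $\U'_{\min}=\V$ and $\U'_{\max}=\V'$. Each nonprincipal image of $\U'$ is isomorphic to $\V$ or lies above $\V'$. So $\W\not\leq_{RK}\U'$. Hence $\Q(\W)$ preserves $\U'$, and with it $\V$.
\end{proof}

We turn to limit stages. The ground model is denoted by $M$.

\begin{lemma}\label{limit}
Let $\PP_\gamma$ be a countable support iteration of proper bounding forcings, with $\gamma$ a limit ordinal. If each $\PP_\alpha$, $\alpha<\gamma$, preserves $\U$, then so does $\PP_\gamma$.
\end{lemma}

\begin{proof}
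We may assume that $\gamma$ is the supremum of $0=\alpha_0<\alpha_1<\cdots$. Fix $r^0\in\PP_\gamma$ and a name $\dot A$ for a subset of $\FIN$. Let $\dot T(m)$ name the set of Lemma~\ref{gg} for $\dot A$ and some idempotent extending $\U$. It suffices to find a $\U$-sequence $Y$ and a condition forcing both $r^0\in\dot G_\gamma$ and $Y(k)\in\dot T(m_k)$ for almost all $k$.

Below, $t$ ranges over finite block sequences, and $m(t)$ is the maximum of the last block of $t$, or $0$ if $t$ is empty. A \emph{guide} is a function $S\in M$ with $S(t)\in\U$ for all $t$. We say that $Y$ \emph{follows $S$ from $j$} if $Y(k)\in S(Y{\restriction}k)$ for all $k\geq j$.

In $M[G_\alpha]$, where $\alpha<\gamma$, a \emph{plan} for $r\in\PP_\gamma/G_\alpha$ consists of a guide $S$ and conditions $r_t\in\PP_\gamma/G_\alpha$ such that $r_\varnothing=r$, $r_{t^\frown y}\leq r_t$, and $r_{t^\frown y}$ forces $y\in\dot T(m(t))$ whenever $y\in S(t)$. Plans exist. Indeed, given $r_t$, let $S_0(t)$ be the set of $y$ such that some extension of $r_t$ forces $y\in\dot T(m(t))$. Let $r_{t^\frown y}$ be such an extension if there is one, and $r_t$ otherwise. The set $S_0(t)$ meets every member of $\U$, and $\PP_\alpha$ preserves $\U$, so it contains a member of $\U$. Lemma~\ref{cover} then gives a guide $S$ with $S(t)\subseteq S_0(t)$ for all $t$.

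Let $N$ be a countable elementary submodel of a large $H(\chi)$ containing all of the above. By selectivity there is a $\U$-sequence $Y$ that follows each guide in $N$ from some point on. We construct $(N,\PP_{\alpha_n})$-generic conditions $q_n$, with $q_{n+1}{\restriction}\alpha_n=q_n$, and $\PP_{\alpha_n}$-names for $r^n$, $j_n$ and a plan. The condition $q_n$ will force:
\begin{enumerate}[label=(\roman*)]
\item $r^n\in N\cap\PP_\gamma/G_{\alpha_n}$, the $n$-th plan is a plan for $r^n$ lying in $N[G_{\alpha_n}]$, and $Y$ follows its guide from $j_n$;
\item if $n>0$, then $r^n\leq r^{n-1}$, $j_n>j_{n-1}$, and $r^n$ forces $Y(k)\in\dot T(m_k)$ for $j_{n-1}\leq k<j_n$.
\end{enumerate}
For $n=0$, take any plan for $r^0$ in $N$.

Given $q_n$, work in $M[G_{\alpha_n}]$ with $q_n\in G_{\alpha_n}$, and let $(r_t)$ be the conditions of the $n$-th plan. For each $t$, choose $a_t\leq r_t{\restriction}\alpha_{n+1}$ in $\PP_{\alpha_{n+1}}/G_{\alpha_n}$, a name for a plan for $r_t$ in $M[G_{\alpha_{n+1}}]$, and a guide $S_t$ that $a_t$ forces to be the guide of this plan. Make these choices in $N[G_{\alpha_n}]$. By Lemma~\ref{cover} and elementarity, there is a guide $S_*\in N[G_{\alpha_n}]\cap M=N$ such that $S_*(t')\subseteq S_t(t')$ whenever $t$ is an initial segment of $t'$. Choose $j_{n+1}>j_n$ so that $Y$ follows $S_*$ from $j_{n+1}$, and let $t=Y{\restriction}j_{n+1}$. Then $Y$ follows $S_t$ from $j_{n+1}$. Put $r^{n+1}=r_t$, and take the plan chosen for $r_t$ as the next plan. By Fact~\ref{iter}(ii), there is $q_{n+1}$ as required that forces $a_t\in G_{\alpha_{n+1}}$.

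The condition $q=\bigcup_nq_n$ forces $r^n{\restriction}\alpha_i\in G_{\alpha_i}$ for all $n$ and $i$, and hence $r^n\in G_\gamma$ for all $n$. By (ii), it forces $Y(k)\in\dot T(m_k)$ for all $k\geq j_0$.
\end{proof}

\section{The Main Results}\label{s6}

\begin{theorem}\label{main}
Assume $\mathrm{CH}$ and $\diamondsuit(\{\alpha<\omega_2:\operatorname{cf}\alpha=\omega_1\})$, as hold in $L$. Let $\mathcal S$ be any family of ultrafilters, each selective or stable ordered-union. There is a proper, bounding, $\aleph_2$-c.c.\ forcing extension in which:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item every member of $\mathcal S$ generates an ultrafilter of the same kind;
\item every tail-stable ultrafilter, and in particular every p-point and every stable ordered-union ultrafilter, is Rudin-Keisler below one of these.
\end{enumerate}
\end{theorem}

\begin{proof}
We define a countable support iteration of length $\omega_2$. As usual, the diamond sequence provides a $\PP_\alpha$-name $\dot\W_\alpha$ for each $\alpha$ of cofinality $\omega_1$, in such a way that every ultrafilter $\W$ on $\FIN$ in the final model satisfies $\W\cap M[G_\alpha]=\W_\alpha$ for stationarily many such $\alpha$. If, in $M[G_\alpha]$, the set $\W_\alpha$ is a tail-stable ultrafilter that is not Rudin-Keisler below any member of $\mathcal S$, we force with $\Q(\W_\alpha)$. Otherwise the iterand is trivial.

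The iterands are proper and bounding, and of size at most $\aleph_1$, so Fact~\ref{iter} applies. By induction on $\alpha$, every member of $\mathcal S$ is preserved by $\PP_\alpha$, and so keeps its kind. At successor stages we use Theorem~\ref{preserve} and Corollary~\ref{selective}. At limit stages we use Lemma~\ref{limit} and Fact~\ref{iter}(iii). This proves (i).

Let $\W$ be tail-stable in the final model. Every real appears before stage $\omega_2$, the intermediate models satisfy $\mathrm{CH}$, and no reals are added at stages of cofinality $\omega_1$. So a closure argument gives an $\alpha$ such that $\W_\alpha=\W\cap M[G_\alpha]$ and $\W_\alpha$ is tail-stable in $M[G_\alpha]$. The iteration after stage $\alpha+1$ is proper and bounding. By Theorem~\ref{kill}, we cannot have forced with $\Q(\W_\alpha)$. Hence $\W_\alpha=f(\V)$ in $M[G_\alpha]$, for some $\V\in\mathcal S$ and some function $f$. Since $\V$ is preserved, $\W_\alpha$ generates the ultrafilter $f(\V)$ in the final model. Therefore $\W=f(\V)$.
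\end{proof}

A family consisting of one selective ultrafilter gives Theorem~\ref{known}(i). A family of two nonisomorphic selective ultrafilters gives Theorem~\ref{known}(ii), with the additional conclusion that there are no other p-points. We now take a single stable ordered-union ultrafilter.

\begin{theorem}\label{unique}
If $\mathrm{ZFC}$ is consistent, then so is $\mathrm{ZFC}$ together with the following. Up to isomorphism, there is exactly one stable ordered-union ultrafilter $\U$, and there are exactly two p-points, $\U_{\min}$ and $\U_{\max}$. Every tail-stable ultrafilter is Rudin-Keisler below $\U$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{main} over $L$ with $\mathcal S=\{\U\}$, and use Theorem~\ref{below}(i) in the extension. The only p-points below $\U$ are $\U_{\min}$ and $\U_{\max}$. A stable ordered-union ultrafilter has four nonisomorphic nonprincipal images. So if it lies below $\U$, then $\U$ is one of these images, and the two are isomorphic.
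\end{proof}

By Theorem~\ref{below}(i), the number two cannot be lowered.

For Question~\ref{q2}, recall from \cite{Go} that $\FIN_k$ consists of the finitely supported maps $w:\omega\to\{0,\dots,k\}$ that attain the value $k$. Let $\mathrm Tw=\max(w-1,0)$. For a block sequence $X$ in $\FIN_k$, let $\langle X\rangle$ be the set of finite sums $\sum_j\mathrm T^{i_j}X(n_j)$, with the $n_j$ distinct and some $i_j=0$. An ultrafilter $\mathcal G$ on $\FIN_k$ is a \emph{Gowers ultrafilter} if for all sets $A_c\in\mathcal G$ there is an $X$ with $\langle X\rangle\in\mathcal G$ and $\langle X/j\rangle\subseteq A_{m_j}$ for all $j$. Here $m_j$ is computed from the supports. For $k=1$ this is Definition~\ref{sou}.

\begin{corollary}\label{gowers}
In the model of Theorem~\ref{unique}, there is no Gowers ultrafilter on $\FIN_k$ for any $k\geq2$.
\end{corollary}

\begin{proof}
Suppose that $\mathcal G$ is one. For $w\in\FIN_k$, let $n_1(w)$ be the least point of its support, and let $n_2(w)$ and $n_3(w)$ be the least and greatest points where $w$ equals $k$. Put
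\[
w^\flat=\{kn+w(n)-1:n\leq n_3(w),\ w(n)>0\},
\]
and let $\W$ be the image of $\mathcal G$ under $w\mapsto w^\flat$. If $w\in\langle X\rangle$ and $j>0$, then $w^\flat\setminus[0,km_j+k-1]$ is empty or equals $u^\flat$ for some $u\in\langle X/j\rangle$. It follows that $\W$ is tail-stable, and so $\W\leq_{RK}\U$.

For each $h:\omega\to\omega$, we have $h(n_1(w))<n_2(w)$ and $h(n_2(w))<n_3(w)$ for $\mathcal G$-most $w$. Indeed, every $\langle X\rangle$ contains such elements, of the form $\mathrm TX(0)+X(i)+X(j)$. The $n_i$ are functions of $w^\flat$. So they yield three functions on $\FIN$, none constant modulo $\U$, such that modulo $\U$ no later one is bounded by a function of an earlier one. By Fact~\ref{blass}(iii), on a set in $\U$ each of them is either an injective function of $\min$ or finite-to-one. Two of them are of the same sort, and then each is bounded by a function of the other. This is a contradiction.
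\end{proof}

Combining Theorem~\ref{unique} with Theorem~\ref{below}(ii), we obtain the global form of \"Ozalp's classification.

\begin{corollary}
It is consistent that the nonprincipal ultrafilters that are Tukey reducible to some countable Fubini iterate of p-points and stable ordered-union ultrafilters fall into exactly four Tukey classes: $[\U]$, $[\U_{\mm}]$, $[\U_{\min}]$ and $[\U_{\max}]$.
\end{corollary}

Our results do not determine the Tukey types of the remaining ultrafilters in this model. Cancino-Manr\'iquez and Zapletal \cite{CZ} proved it consistent that all nonprincipal ultrafilters have the maximal Tukey type. We leave open whether the two results can be combined.

\begin{question}
Is it consistent that there is a stable ordered-union ultrafilter $\U$ such that every ultrafilter is either Tukey below $\U$ or of maximal Tukey type?
\end{question}

\end{document}
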